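\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LK}{\mathcal{L}_{\textup{Dehn}}}
\newcommand{\LS}{\mathcal{L}_{\pi_1}}
\newcommand{\LH}{\mathcal{L}_{H_1}}
\newcommand{\LB}{\mathcal{L}_{b_1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Counting lens spaces that bound 4-manifolds with $b_2=1$]{Counting lens spaces that bound smooth 4-manifolds with $\boldsymbol{b_2=1}$}
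\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many lens spaces bound a smooth 4-manifold with $b_1=0$ and $b_2=b_2^+=1$. Among the roughly $2^c$ branched double covers of two-bridge links with at most $c$ crossings, their number has order $c^22^{c/2}$. A positive proportion of them have such a filling that is simply-connected, and a positive proportion have none with trivial first homology. Only $O(2^{c/2})$ of them bound the trace of a knot surgery. The upper bound comes from an analysis of embeddings of linear lattices with corank one.
\end{abstract}

\maketitle

\section{Introduction}
Manifolds in this paper are compact, connected and oriented. The lens space $L(p,q)$ is the result of $-p/q$-surgery on the unknot, and lens spaces are counted up to orientation-preserving homeomorphism. Lisca \cite{Lisca07} classified the lens spaces that bound rational homology balls. The next case was raised by Greene \cite[Section 1.6]{Greene}.

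\begin{question}\label{q:main}
Which lens spaces bound a smooth $4$-manifold $W$ with $b_2(W)=b_2^+(W)=1$, subject to a given restriction on the topology of $W$?
\end{question}

Following Jo, Park and Park \cite{JPP}, we consider four collections
\[
\LK\subset\LS\subset\LH\subset\LB .
\]
They are defined by requiring, respectively, that $W$ consist of one $0$-handle and one $2$-handle, that $\pi_1(W)=1$, that $H_1(W;\Z)=0$, and that $b_1(W)=0$. Greene proved that $\LK$ is Berge's list. The other three collections have not been classified.

Tange \cite{Tange} and Ballinger \cite{Ballinger} constructed infinite families in $\LS$ that were expected to lie outside $\LK$. Jo, Park and Park confirmed this for Ballinger's family and for one of Tange's. Their two main theorems give a further two-parameter family in $\LS\setminus\LK$ and a two-parameter family in $\LB\setminus\LH$. For related work on small definite fillings, see \cite{AMP,FungPark,GollaKegel}.

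The goal of this article is to find the true size of these two differences. Let $X(p,q)$ be the canonical negative definite plumbing bounded by $L(p,q)$. The \emph{complexity} of $L(p,q)$ is
\[
c(p,q):=b_2(X(p,q))+b_2(X(p,p-q)),
\]
which is the crossing number of the corresponding two-bridge link. For a collection $\mathcal L$, let $\mathcal L(c)$ consist of its members of complexity at most $c$. The number of all lens spaces of complexity at most $c$ has order $2^c$, and the families above account for $O(c^2)$ of them. Our first result replaces this polynomial count by an exponential one. We write $f\gg g$ if $f/g$ is eventually bounded below by a positive constant.

\begin{theorem}\label{thm:lower}
We have
\[
|(\LS\setminus\LK)(c)|\gg c^22^{c/2},\qquad |(\LB\setminus\LH)(c)|\gg c^22^{c/2},\qquad |\LK(c)|=O(2^{c/2}).
\]
\end{theorem}

Our main result is that these lower bounds are optimal.

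\begin{theorem}\label{thm:upper}
We have $|\LB(c)|=O(c^22^{c/2})$. Consequently, for each of the collections
\[
\LS\setminus\LK,\qquad \LB\setminus\LH,\qquad \LS,\qquad \LH,\qquad \LB,
\]
the number of members of complexity at most $c$ lies between two positive constant multiples of $c^22^{c/2}$ for all large $c$.
\end{theorem}

Thus Berge's list has density zero in $\LS$. This remains true if lens spaces are ordered by $p$.

\begin{theorem}\label{thm:order}
Each of $\LS\setminus\LK$ and $\LB\setminus\LH$ contains $\gg N(\log N)^2$ lens spaces $L(p,q)$ with $p\le N$, whereas $\LK$ contains $O(N\log N)$.
\end{theorem}

The fillings used for the lower bounds are obtained by attaching two $2$-handles to $S^1\times D^3$ along torus knots. Such handlebodies are not new. Up to orientation, they include the Stein fillings of lens spaces with $b_2=1$ (see \cite{Lisca08} and \cite[Lemma 1.7]{EtnyreRoy}) and the Milnor fibers of extremal P-resolutions \cite{HTU}. They are also instances of the horizontal decompositions of Lisca and Parma \cite{LiscaParma}. Our contribution on this side is the count.

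For the upper bound, Donaldson's theorem embeds the linear lattice of $X(p,q)$ in a diagonal lattice with corank one. Lisca's classification requires corank zero and a bound on the average weight, and Greene's requires a changemaker vector. Neither hypothesis is available here. We show instead that any embedding of bounded corank forces one half of the continued fraction to determine the other half, up to a small error. It follows that, with few exceptions, the embedding contains many copies of one local configuration. Cutting the lattice at such a configuration, and then contracting in the spirit of \cite{Lisca07}, gives the exact order.

\begin{remark}
These results do not classify $\LS$ or $\LB$. They show that $\LS$ and $\LH$ have the same order of growth, but leave open the question of \cite{JPP} whether the two are equal. We have no matching upper bound for Theorem \ref{thm:order}.
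\end{remark}

\section{Preliminaries}
\subsection{Words and Complexity}
Put
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \one=\begin{pmatrix}1\\1\end{pmatrix}.
\]
A \emph{word} is a product of the letters $U$ and $D$, and $|w|$ is its length. A word is determined by its matrix. The transpose $w^T$ is obtained by reversing $w$ and exchanging the two letters.

By the Euclidean algorithm, each coprime pair $p>q>0$ has a unique word $w$ with $w\one=(p-q,q)^T$. If $p/q=[a_1,\dots,a_\ell]$ is the Hirzebruch--Jung expansion, then
\begin{equation}\label{eq:word}
Dw=DU^{a_1-2}\,DU^{a_2-2}\cdots DU^{a_\ell-2}.
\end{equation}
Exchanging the letters exchanges $q$ and $p-q$. Hence $c(p,q)=|w|+2$, which is also the sum of the ordinary partial quotients of $p/q$. Each lens space has at most two words.

We use two standard facts about continued fractions. Let $c(p,q)\le c$ and let $\varphi$ be the golden ratio. Then $p\le\varphi^c$. Since all partial quotients are at most $c$, we also have
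\begin{equation}\label{eq:approx}
p\le (c+2)|xy|\quad\text{whenever } xq\equiv y \pmod p\text{ and } xy\ne0.
\end{equation}

\subsection{Donaldson's Theorem and the Linking Form}
Let $\Z^n$ carry the standard positive definite inner product.

\begin{definition}
A \emph{chain} is a sequence $v_1,\dots,v_\ell\in\Z^n$ with $v_i\cdot v_i=a_i\ge2$, $v_i\cdot v_{i+1}=-1$, and $v_i\cdot v_j=0$ for $|i-j|>1$. We call $i$ a \emph{vertex} and $a_i$ its \emph{weight}. The \emph{corank} of the chain is $n-\ell$, and its \emph{size} is $\sum(a_i-1)$.
\end{definition}

Donaldson's theorem \cite{Donaldson} says that a closed smooth definite $4$-manifold has diagonalizable intersection form. Applied to $X(p,q)\cup(-W)$, it gives the following.

\begin{lemma}\label{lem:donaldson}
If $L(p,q)$ bounds a smooth positive definite $W$ with $b_2(W)=d$, then the weights of $p/q=[a_1,\dots,a_\ell]$ are realized by a chain of corank $d$ and size $c(p,q)-1$.
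\end{lemma}

If $L(p,q)\in\LH$, then its filling has intersection form $(p)$. So $L(p,q)$ has the linking form of $L(p,-1)$, and $-q$ is a square modulo $p$.

\subsection{Berge's List}
By \cite[Theorem 1.3 and Section 1.2]{Greene}, every member of $\LK$ is $L(p,q)$ with $q\equiv-k^2\pmod p$, where the integer $k\ne0$ satisfies one of the following. We have relaxed some side conditions, and $k>0$ in the first two cases.
\begin{itemize}
\item Types I, II: $p=ik\pm1$ with $\gcd(i,k)\le2$.
\item Types III--V: $p\equiv\pm du\pmod{k^2}$ with $d\mid u'$, where $u,u'\in\{k\pm1,2k\pm1\}$.
\item Types VII, VIII: $p$ divides $k^2+k+1$ or $k^2-k-1$.
\item Types IX, X: $11p=2k^2+k+1$.
\end{itemize}

\section{Lens Spaces in $\LS\setminus\LK$ and $\LB\setminus\LH$}
We first construct the fillings and count their boundaries. We then show that Berge's list is much smaller.

\begin{proposition}\label{prop:construction}
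Let $r,s\ge1$ and $a,b$ be integers with $\gcd(r,a)=\gcd(s,b)=1$, and let $\sigma=\pm1$. Put
\[
k=sa-rb,\qquad p=krs+\sigma(r^2+s^2),\qquad q=1+\sigma(ra+sb)+krb,
\]
and suppose that $p>1$. Then $s^2q\equiv-r^2\pmod p$, and $L(p,q)$ bounds a smooth $W$ with $b_2=b_2^+=1$ and $\pi_1(W)\cong\Z_{\gcd(r,s)}$. This lens space lies in $\LS$ if $\gcd(r,s)=1$, and in $\LB\setminus\LH$ if $3\mid\gcd(r,s)$.
\end{proposition}

\begin{proof}
Take an unknotted solid torus in $S^3$ with longitude $\lambda$ and meridian $\mu$, and dot the core of its complement. Draw $\gamma_1=r\lambda+a\mu$ and $\gamma_2=s\lambda+b\mu$ on concentric tori, with $\gamma_1$ on the inner one. Give them the framings $ra+\sigma$ and $sb+\sigma$, and let $W$ be the resulting handlebody.

Then $\pi_1(W)=\Z_g$ with $g=\gcd(r,s)$. The group $H_2(W)$ is generated by $(s\gamma_1-r\gamma_2)/g$. Since $\operatorname{lk}(\gamma_1,\gamma_2)=rb$, this class has square $p/g^2>0$.

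Let $\langle\,,\rangle$ be the alternating form with $\langle\lambda,\mu\rangle=1$, and put $\tau_\gamma(x)=x+\langle\gamma,x\rangle\gamma$. Each framing differs from the torus framing by $\sigma$, so each surgery reglues its torus by the Dehn twist $\tau_{\gamma_i}^\sigma$. The solid torus thus becomes a solid torus with meridian
\begin{equation}\label{eq:meridian}
\tau_{\gamma_2}^\sigma\tau_{\gamma_1}^\sigma\mu=\mu+\sigma r\gamma_1+(\sigma s+kr)\gamma_2=p\lambda+q\mu.
\end{equation}
So $\partial W$ is $(q/p,0)$-surgery on the Hopf link, which is $L(p,q)$.

Modulo $p$ we have $sq\equiv s+\sigma kr$, and hence $s^2q\equiv-r^2$. If $3\mid g$, then $3\mid p$ and $-q\equiv-1\pmod3$, so $-q$ is not a square modulo $p$.
\end{proof}

\begin{proposition}\label{prop:lower}
Each of $\LS$ and $\LB\setminus\LH$ has $\gg c^22^{c/2}$ members of complexity at most $c$, and $\gg N(\log N)^2$ members with $p\le N$.
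\end{proposition}

\begin{proof}
For words $A,B,C$, consider the word
\[
w=C\,U\,(AD^2A^T)\,U\,(BD^2B^T)\,U\,C^T.
\]
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and identify $\lambda=(1,0)^T$ and $\mu=J\one$. We have $D^2=\tau_\one J$, $UJU=D$, and $PJP^T=J$ for all $P\in\SL_2(\Z)$. Therefore
\[
w=\tau_{\gamma_2}\tau_{\gamma_1}J,\qquad\text{where }\gamma_1=CDB\one,\quad\gamma_2=CUA\one .
\]
Since $p\lambda+q\mu=(p-q,q)^T$, equation \eqref{eq:meridian} shows that $w$ is the word of a lens space from Proposition \ref{prop:construction}. Here $\sigma=1$, $r=\one^TCDB\one$ and $s=\one^TCUA\one$.

Fix a large $m$ and lengths with $m/4\le|A|,|B|\le m/3$ and $|A|+|B|+|C|=m$. There are $\gg m^2$ choices of lengths. Each gives $2^m$ triples, all of complexity $2m+9$. Choose such a triple uniformly at random.

\emph{The lens spaces are mostly distinct.} The word $w$ determines $C$, as the longest prefix whose transpose is a suffix. Suppose $w$ also arises from a triple in which $A$ is replaced by a shorter $A'$ in the allowed range. Then $AD^2A^T$ has the prefix $A'D^2A'^T$. Composing the two reflections shows that $A$ has period $2(|A|-|A'|)\le m/6$. The probability that $A$ has a period at most $m/6$ is $O(2^{-m/12})$. After discarding such $A$, distinct triples give distinct words.

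\emph{The greatest common divisor.} Condition on $C$, so that $r$ and $s$ are independent. A prime $\pi$ divides $s$ exactly when $A\one$ represents a prescribed point of $\mathbb P^1(\mathbb F_\pi)$, and similarly for $r$ and $B\one$.

For fixed squarefree $Q$, the walk on $\mathbb P^1(\Z/Q)$ driven by $U$ and $D$ is irreducible and doubly stochastic. It is aperiodic because $U$ has a fixed point, so it equidistributes. Thus $3\mid\gcd(r,s)$ with probability tending to $1/16$. Likewise, for fixed $\pi_0$, the limiting probability that some prime $\pi\le\pi_0$ divides both $r$ and $s$ is at most $\sum_\pi(\pi+1)^{-2}<2/5$.

For larger primes, note that the $2^t$ vectors $P\one$ with $|P|=t$ are positive, pairwise non-proportional, and have entries at most $\varphi^{t+1}$. They are therefore distinct in $\mathbb P^1(\mathbb F_\pi)$ when $\pi\ge\varphi^{2t+2}$. We have $\varphi^2<2^{7/5}$. Varying only the last $t\le m/4$ letters of $A$ or $B$, we find that each of $\pi\mid s$ and $\pi\mid r$ has probability at most $4\min(\pi,2^{m/4})^{-5/7}$. Moreover, $s\le2^{m+2}$ has boundedly many prime factors above $2^{m/4}$. So a prime $\pi>\pi_0$ divides both numbers with probability at most
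\[
16\sum_{\pi>\pi_0}\pi^{-10/7}+o(1).
\]
Taking $\pi_0$ large, we get $\gcd(r,s)=1$ with probability at least $1/2$. This proves the first assertion.

For the second, fix $g\in\{1,3\}$. Take coprime $r_0,s_0\le N^{1/5}$, both prime to $3$. Take $k_0$ prime to $r_0s_0$ such that
\[
p=g^2(r_0^2+s_0^2+gk_0r_0s_0)\in(N/2,N].
\]
We can solve $s_0a-r_0b=k_0$ with $3\nmid ab$, so Proposition \ref{prop:construction} applies with $r=gr_0$, $s=gs_0$ and $\sigma=1$. The congruence $s_0^2q\equiv-r_0^2\pmod{p/g^2}$ determines $r_0/s_0$, since $N^{4/5}<p/g^2$. Distinct triples therefore give distinct pairs $(p,q)$. The number of triples is
\[
\gg\sum_{r_0,s_0}\frac{N}{r_0s_0}\prod_{\pi\mid r_0s_0}\Bigl(1-\frac1\pi\Bigr)\gg N(\log N)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trace}
There are $O(2^{c/2})$ pairs $(p,q)$ of complexity at most $c$ such that $q+q^{-1}\equiv t\pmod p$ for some $|t|\le3$.
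\end{lemma}

\begin{proof}
Let $w=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ be the word of $(p,q)$. Then $p=\alpha+\beta+\gamma+\delta$ and $q=\gamma+\delta$, and $q'=\alpha+\gamma$ is the inverse of $q$. Apart from the $O(c)$ pairs with $\min(q,p-q)\le2$, the hypothesis gives $|\gamma-\beta|=|q+q'-p|\le3$.

The difference of the off-diagonal entries is invariant under $x\mapsto CxC^T$. Write $w=CxC^T$ with $C$ as long as possible. Then either $|x|\le1$, or $x=UyU$ up to exchanging the letters. In the latter case the difference is $y_{11}+y_{12}+y_{22}$, so $y$ is $U$ or a power of $D$. There are thus boundedly many $x$ of each length, and the count is $O\bigl(\sum_{j\ge0}2^{(c-j)/2}\bigr)$.
\end{proof}

\begin{proposition}\label{prop:berge}
The collection $\LK$ has $O(2^{c/2})$ members of complexity at most $c$, and $O(N\log N)$ members with $p\le N$.
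\end{proposition}

\begin{proof}
The case $k=1$ contributes $O(c)$ and $O(N)$, so we exclude it.

\textbf{Types I, II.} There are $O(N\log N)$ pairs $(i,k)$. Since $i^2k^2\equiv1\pmod p$, we may assume $i\ge k$, and then $p>k^2$ unless $p\le5$. Write $p=jk^2+\rho$ with $0<\rho<k^2$. Then $c(p,q)=j+c(k^2,\rho)$ and $\rho+\rho^{-1}\equiv\pm2\pmod{k^2}$. Apply Lemma \ref{lem:trace} and sum over $j$.

\textbf{Types VII, VIII.} Here $q+q^{-1}$ is $1$ or $-3$ modulo $p$, so Lemma \ref{lem:trace} applies. Each $p$ admits $O(2^{\omega(p)})$ residues $k$, where $\omega$ counts prime divisors. This gives $O(N\log N)$ in total.

\textbf{Types IX, X.} Here $k=O(\sqrt p)$, which gives $O(\varphi^{c/2})$ and $O(\sqrt N)$.

\textbf{Types III--V.} Write $u=\alpha k\pm1$, $u'=\alpha'k\pm1=de$ and $p=jk^2\pm du$. Then
\[
ep=(je\pm\alpha\alpha')k^2+\beta k\pm1\qquad\text{with }|\beta|\le4 .
\]
If the coefficient of $k^2$ vanishes, then $\beta^2q\equiv-1\pmod p$. This gives $O(N)$ pairs, and $O(c)$ pairs by \eqref{eq:approx}.

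If $j=0$, then $p=du$, which gives $O(N\log N)$ pairs. Also $\alpha^2dq\equiv-d\pmod p$. So \eqref{eq:approx} yields $p\le4(c+2)d^2$, and hence $k^2=O(cp)$.

In all other cases $|j\pm\alpha\alpha'/e|\ge1/5$, so $k^2=O(p)$. For each $k$ there are $k^{o(1)}$ choices of $d$ and $O(N/k^2)$ choices of $j$, which gives $O(N)$ pairs.

In the last two cases we have $k=O(\sqrt c\,\varphi^{c/2})$, and $j=O(c)$ by \eqref{eq:approx}. They contribute at most $\varphi^{c/2+o(c)}=O(2^{c/2})$ pairs of complexity at most $c$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:order} follow from Propositions \ref{prop:lower} and \ref{prop:berge}.

\section{Chains of Bounded Corank}
From now on, $c$ denotes size. The \emph{word} of a chain is the right side of \eqref{eq:word}. It has length $c$, and the letters $DU^{a_i-2}$ are said to belong to the vertex $i$.

\subsection{Columns and Moments}
We call a standard basis vector $e$ of $\Z^n$ a \emph{column} and put $x_e(i)=v_i\cdot e$. The column \emph{meets} $i$ if $x_e(i)\ne0$. We discard columns that meet no vertex, so that $\ell\le n\le\sum a_i\le2c$. A column is \emph{spread} if two successive elements of its support differ by more than $10$.

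Let $G$ be the Gram matrix of the chain. Let $F_i$ be the product of the letters of the first $i$ vertices, and put $z_i=F_{i-1}\one$. Consecutive $z_i$ form a basis of $\Z^2$, and $z_{i-1}+z_{i+1}=a_iz_i$. The \emph{moment} of $e$ on an interval $I$ of vertices is
\[
m_I(e):=\sum_{i\in I}x_e(i)z_i\in\Z^2 .
\]

\begin{lemma}\label{lem:basic}
Consider a chain of corank at most $d$.
\begin{enumerate}
\item For a set $E$ of columns, at most $|E|$ vertices are met only by columns in $E$. For a set $Y$ of vertices, at most $|Y|+d$ columns meet only vertices in $Y$.
\item A column meets at most five vertices of weight at most $3$.
\item If $e$ meets an interval $I$, then $m_I(e)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the linear independence of the $v_i$.

For (2), suppose that $e$ meets $t$ such vertices. A suitable signed sum $y$ of their vectors has $y\cdot e\ge t$ and $y\cdot y\le5t$. Hence $t\le5$.

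For (3), suppose that $m_I(e)=0$. The integer relations among $(z_i)_{i\in I}$ are generated by the three-term relations. So the restriction of $x_e$ to $I$, extended by zero, equals $Gb$ for a nonzero integer vector $b$ supported in the interior of $I$. Then $y=\sum b_iv_i$ satisfies $y\cdot y=\sum b_ix_e(i)=y\cdot e$, which forces $y\cdot y\le1$. On the other hand, with $b_0=b_{\ell+1}=0$,
\[
y\cdot y=\sum(a_i-2)b_i^2+\sum_{i=0}^{\ell}(b_{i+1}-b_i)^2\ge2.\qedhere
\]
\end{proof}

The next lemma is a variant of the commutator argument of Goursat and Ribet.

\begin{lemma}\label{lem:pairing}
Let $\Xi^+,\Xi^-$ be subspaces of $V_1\oplus\dots\oplus V_t$, where each $V_i=\Q^2$. Suppose that $\Xi^+$ has nonzero projection to $V_1$ and does not contain $V_1$. Let $\mathcal G$ be the set of $g\in\SL_2(\Z)^t$ that have a prescribed reduction modulo $3$ and satisfy $g\Xi^+=\Xi^-$. Then one of the following holds.
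\begin{enumerate}
\item[(a)] Only $O(c)$ words of length at most $c$ occur as $g_1$ with $g\in\mathcal G$. The implied constant is absolute.
\item[(b)] For some $i\ne1$, the component $g_1$ is a function of $g_i$ on $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The congruence subgroup $\Gamma(3)$ is free and has finite index in $\SL_2(\Z)$. If $\mathcal G$ is nonempty, it is a coset of the stabilizer $H$ of $\Xi^+$ in $\Gamma(3)^t$. Let $H_1$ be the first projection of $H$.

Suppose that $H_1$ is cyclic. If it is trivial, (a) is clear. Otherwise let $h$ generate it. Two words as in (a) differ by a power $h^m$ whose length in a fixed free basis of $\Gamma(3)$ is $O(c)$. That length is at least $|m|$, so (a) holds.

Now let $H_1$ be nonabelian, and suppose that (b) fails. Then for each $i\neq1$, the kernel of the $i$th projection of $H$ maps onto a nontrivial normal subgroup of $H_1$. In a nonabelian free group, nontrivial normal subgroups are nonabelian, and no two of them commute. Taking iterated commutators, we see that
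\[
Z=\{h:(h,1,\dots,1)\in H\}
\]
is nonabelian. Hence $Z$ preserves no line in $V_1$.

Choose $u\in\Xi^+$ with $u_1\ne0$. The vectors $(h-1)u_1$ with $h\in Z$ lie in $\Xi^+\cap V_1$ and are not all zero. This intersection is $Z$-invariant, so it equals $V_1$, a contradiction.
\end{proof}

\subsection{Half of the Word Determines the Rest}

\begin{proposition}\label{prop:halves}
Fix $d$ and $\varepsilon>0$. For large $c$, the chains of size $c$ and corank at most $d$ can be divided into at most $2^{\varepsilon c}$ classes with the following property. Each class has two disjoint sets $P_1,P_2\subset\{1,\dots,c\}$, each a union of $O(1)$ intervals, such that:
\begin{enumerate}
\item within the class, the word is determined by its letters in the positions $P_1$, and also by those in $P_2$;
\item every chain in the class has at most $c-|P_1|-|P_2|+\varepsilon c$ columns that are not spread.
\end{enumerate}
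\end{proposition}

\begin{proof}
Let $\delta>0$ be small in terms of $\varepsilon$. Put $K=\lceil2/\delta\rceil$ and $M_0=\lceil(2dK+2)/\delta\rceil$. Inductively, choose a multiple $M_{j+1}$ of $M_j$ with
\[
M_{j+1}\ge8K^3(3M_j)^K/\delta .
\]
Implied constants depend only on $d$ and $\delta$.

Call a column \emph{short} if it meets at most $K$ vertices. At most $\delta c$ columns are not short. Cut $(0,c]$ into $M$ equal intervals, and group the vertices according to the interval containing their first letter. The groups are the \emph{$M$-blocks}, and each has at most $c/M+1$ vertices.

\textbf{Step 1: Linear relations.} For each $M_0$-block met by a short column, choose one such column. Let $E_0$ be the set of chosen columns, and let $S$ be the set of vertices they meet. Put
\[
R=\Bigl\{b\in\Q^\ell:\sum b_iv_i\in\Q^{E_0}\Bigr\}.
\]
The vectors $\sum b_iv_i$ with $b\in R$ form a subspace $R'$ of codimension at most $d$ in $\Q^{E_0}$. For $b\in R$ we have $(Gb)_i=0$ whenever $i\notin S$.

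Call $i<\ell$ \emph{dead} if $b_i=b_{i+1}=0$ for all $b\in R$. Suppose that $i<i'$ are dead and $y=\sum b_hv_h\in R'$. The three-term relations give
\[
\sum_{e\in E_0}(y\cdot e)\,m_{(i,i']}(e)=\sum_{i<h\le i'}(Gb)_hz_h=0.
\]

We claim that at most $2dK+2$ of the $M_0$-blocks both contain a dead vertex and are met by a short column. Otherwise, using dead vertices in alternate such blocks, we obtain $dK+1$ disjoint intervals $(i,i']$ with dead ends, each met by a column of $E_0$. Consider the linear map $\Q^{E_0}\to(\Q^2)^{dK+1}$ that sends a column to its moments on these intervals. It vanishes on $R'$, so its image is spanned by the images of at most $d$ columns. Each of them meets at most $K$ intervals. So some component of the map is zero, contrary to Lemma \ref{lem:basic}(3).

It follows that at most $\delta c+O(1)$ dead vertices are met by short columns.

\textbf{Step 2: Choice of scale.} We use an increment argument of the kind familiar from Szemer\'edi's regularity lemma. For $j\ge1$, let $\mathcal P_j$ be the partition into $M_j$-blocks, cut further after each vertex of $S$. It has at most $2M_j$ blocks, and $\mathcal P_{j+1}$ refines $\mathcal P_j$.

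For a short column $e\notin E_0$, let $C_j(e)$ be the set of blocks of $\mathcal P_j$ that it meets. Let $\Xi_j(e)\subset(\Q^2)^{C_j(e)}$ be the span of the vectors $(m_I(f))_{I\in C_j(e)}$, over all short $f\notin E_0$ with $C_j(f)=C_j(e)$.

If $|C_{j+1}(e)|=|C_j(e)|$, then the two sets of blocks correspond under inclusion, and $\Xi_{j+1}(e)\subset\Xi_j(e)$. Hence the integer
\[
(2K+1)|C_j(e)|-\dim\Xi_j(e)\in[0,3K^2]
\]
is nondecreasing in $j$. So there is a $j\le\lceil6K^2/\delta\rceil$ at which it increases for at most $\delta c$ columns. Fix this $j$, and call the other short columns outside $E_0$ \emph{stable}. A stable column $e$ meets only one block of $\mathcal P_{j+1}$ inside each block of $C_j(e)$, and $\Xi_{j+1}(e)=\Xi_j(e)$.

\textbf{Step 3: Windows.} Call $I\in\mathcal P_j$ \emph{active} if some $b\in R$ is nonzero on $I$. Consider a pair $(C,I)$, where $C=C_j(e)$ for some stable $e$ and $I\in C$ is active. There are at most $K(3M_j)^K$ such pairs. Write $\Xi=\Xi_j(e)$, which depends only on $C$.

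By Lemma \ref{lem:basic}(3), $\Xi$ has nonzero projection to the factor indexed by $I$. It does not contain that factor. To see this, take $b\in R$ that is nonzero on $I$. No interior vertex of a block $I'$ lies in $S$, so on $I'$ we have $b_i=\xi_{I'}(z_i)$ for a linear functional $\xi_{I'}$. For every column $f\notin E_0$,
\[
\sum_{I'}\xi_{I'}(m_{I'}(f))=\sum_ib_ix_f(i)=0.
\]
Thus $(\xi_{I'})_{I'\in C}$ annihilates $\Xi$, while $\xi_I\neq0$.

Consider the blocks of $\mathcal P_{j+1}$ inside $I$ that are met by a stable column $e$ with $C_j(e)=C$. Let $I^-$ and $I^+$ be the first and the last of them, met by such columns $e^-$ and $e^+$. The \emph{window} of $(C,I)$ consists of the vertices from the start of $I^-$ up to, but excluding, the start of $I^+$, together with their letters.

For $I'\in C$, let $F^\pm_{I'}$ be the product of all letters preceding the block of $\mathcal P_{j+1}$ that $e^\pm$ meets inside $I'$. Put
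\[
g_{I'}=(F^-_{I'})^{-1}F^+_{I'},\qquad \Xi^\pm=\Bigl(\bigoplus_{I'\in C}F^\pm_{I'}\Bigr)^{-1}\Xi .
\]
Then $g\Xi^+=\Xi^-$. Each $g_{I'}$ is a subword of the block $I'$ or the inverse of one, and $g_I$ is the word in the window.

If $i$ lies in the block that $e^\pm$ meets inside $I'$, then $(F^\pm_{I'})^{-1}z_i=P\one$ for a word $P$ with $|P|\le c/M_{j+1}$. Since $\Xi=\Xi_{j+1}(e^\pm)$, each of $\Xi^\pm$ is spanned by at most $2K$ integer vectors with entries $O(c\,2^{c/M_{j+1}})$.

Apply Lemma \ref{lem:pairing} to $\Xi^\pm$ and the reduction of $g$ modulo $3$, with $I$ as the first factor. Call the window \emph{cyclic} in case (a). Otherwise its word is determined by the letters of another block of $C$, which we choose by a fixed rule and call its \emph{partner}.

\textbf{Step 4: The classes.} Call a vertex \emph{exceptional} if it
\begin{itemize}
\item is met by no stable column, or
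\item lies in an inactive block and is met by a short column, or
\item lies in one of the blocks $I^+$, or
\item is within distance $10K$ of an end of a block of $\mathcal P_j$.
\end{itemize}
All but the last vertex of an inactive block are dead. By Lemma \ref{lem:basic}(1), Step 1 and the choice of $M_{j+1}$, there are at most $5\delta c$ exceptional vertices. If any other vertex lies in $I\in\mathcal P_j$ and is met by a stable column $e$, then it lies in the window of $(C_j(e),I)$.

The class of a chain records the following data:
\begin{itemize}
\item the positions occupied by the blocks of $\mathcal P_j$;
\item for each window, the pair $(C,I)$, the lengths of the words $F^\pm_{I'}$, the reduction of $g$ modulo $3$, and the subspaces $\Xi^\pm$;
\item the words in the cyclic windows, and the letters lying in no window.
\end{itemize}
The two subspaces of a window are specified by at most $8K^2$ integers of the size found above. At most $5\delta c$ of the letters in no window equal $D$. So the number of classes is at most
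\[
c^{O(1)}\,2^{\delta c}\sum_{i\le5\delta c}\binom ci\le2^{\varepsilon c}.
\]

Consider the positions that lie in some window but in no cyclic window. Let $P_1$ consist of those that lie in no window whose partner is to its left. Define $P_2$ in the same way with the partner to the right. These sets are disjoint. Given the class and the letters in $P_1$, we recover the blocks one at a time from left to right. Given those in $P_2$, we proceed from right to left. This proves (1).

At most $2\delta c+O(1)$ columns are not stable. Let $e$ be stable and not spread, so that its support has diameter at most $10K$. If $e$ meets two blocks of $\mathcal P_j$, then it meets only exceptional vertices. If it meets just one block, then the corresponding window, if there is one, has no possible partner and is cyclic. In either case $e$ meets only exceptional vertices and vertices of cyclic windows. There are at most $5\delta c+c-|P_1|-|P_2|$ of these, so (2) follows from Lemma \ref{lem:basic}(1).
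\end{proof}

One of $P_1,P_2$ has at most $c/2$ elements. With Lemma \ref{lem:donaldson}, this already gives the following.

\begin{corollary}\label{cor:general}
For each fixed $d$, at most $2^{c/2+o(c)}$ lens spaces of complexity at most $c$ bound a smooth definite $4$-manifold with $b_2\le d$.
\end{corollary}

\subsection{Switches}
We now find the local configuration needed to remove the error term.

\begin{definition}
A \emph{switch} at a vertex $i$ is a pair of columns $e,f$ with entries $0,\pm1$ and with supports $\{i-1,i,j\}$ and $\{i,j,j'\}$, such that
\[
a_{i-1}=2,\qquad a_i=3,\qquad a_j\ge3,\qquad |j-j'|=1,\qquad |i-j|>10,
\]
\[
x_e(i-1)x_e(i)=x_f(j)x_f(j')=-1,\qquad x_e(i)x_e(j)+x_f(i)x_f(j)=0 .
\]
\end{definition}

\begin{proposition}\label{prop:switch}
For each $d$ there are $\eta>0$ and a set of $O(2^{(1/2-\eta)c})$ words of length $c$ with the following property. Every chain of size $c$ and corank at most $d$ whose word is outside this set has at least $c/1000$ switches, with distinct vertices $i$ and distinct pairs $\{j,j'\}$.
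\end{proposition}

\begin{proof}
Put $\theta=10^{-6}$. Let $P\subset\{1,\dots,c\}$ be a union of $O(1)$ intervals with $|P|\ge(1/2-\theta)c$, and fill it with random letters. By Hoeffding's inequality, there is an absolute constant $\theta'>0$ such that for large $c$, outside an event of probability $2^{-\theta'c}$, we see at least $(1/4-\theta)c$ letters $D$ and at least $c/500$ disjoint copies of $DDUDD$.

Put $\eta=\min(\theta/2,\theta'/8)$ and apply Proposition \ref{prop:halves} with $\varepsilon=\eta$. The classes in which some $|P_t|<(1/2-2\eta)c$ contain at most $2^{(1/2-\eta)c}$ words in total. In the other classes, both sets satisfy $|P_t|\le(1/2+2\eta)c$. So these classes contain at most $2\cdot2^{(1/2+3\eta-\theta')c}$ words that fail the test above on $P_1$ or $P_2$. Discard all of these words. For each remaining chain:
\begin{itemize}
\item $n\ge\ell\ge(1/2-2\theta)c$;
\item at most $3\theta c$ columns are not spread;
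\item $(a_{i-1},a_i,a_{i+1})=(2,3,2)$ for at least $c/500-1$ vertices $i$ with $2<i<\ell-1$.
\end{itemize}

A \emph{cluster} of a column is a maximal interval in its support. Let $\nu(e)$ be the number of clusters of $e$, and put
\[
\kappa(e)=\frac12\sum_{i=0}^{\ell}\bigl(x_e(i)+x_e(i+1)\bigr)^2,\qquad\text{where } x_e(0)=x_e(\ell+1)=0.
\]
Then $\kappa(e)$ is an integer, and $\sum_e\kappa(e)=\sum a_i-(\ell-1)=c+1$. The two ends of each cluster contribute at least $1$, so
\begin{equation}\label{eq:kappa}
\kappa(e)-\nu(e)\ge2\sum_i\max\bigl(0,\,x_e(i)x_e(i+1)\bigr).
\end{equation}
Moreover, $\kappa(e)=\nu(e)$ only if the entries along each cluster alternate between $1$ and $-1$.

Call $e$ \emph{regular} if it is spread and $\kappa(e)=2$. A regular column consists of two such alternating clusters, at distance more than $10$. Every column has $\nu\ge1$, and every spread column has $\nu\ge2$. Hence both $\sum_e(\kappa(e)-\nu(e))$ and the number of spread columns with $\kappa\ge3$ are at most
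\[
c+1-2n+3\theta c\le8\theta c .
\]
In particular, at most $11\theta c$ columns are not regular.

Call a regular column \emph{good} if it shares no pair of consecutive vertices with another regular column. Suppose that $t\ge2$ regular columns meet both $i$ and $i+1$. Since $\sum_ex_e(i)x_e(i+1)=-1$, the positive terms of this sum add up to at least $t-1\ge t/2$. By \eqref{eq:kappa}, at most $8\theta c$ regular columns fail to be good.

So all but $19\theta c$ columns are good. By Lemma \ref{lem:basic}(2), at most $190\theta c$ of the triples $(2,3,2)$ are met by a column that is not good. Let $i$ be the middle vertex of one of the others. There are at least $c/1000$ choices.

Let $u\in\{i-1,i,i+1\}$. In the expansion of $v_u\cdot v_{u\pm1}=-1$ over the columns, every term is $0$ or $-1$. In that of $v_u\cdot v_{u\pm2}=0$, every term is $0$ or $1$. So exactly one column meets both $u$ and a given neighbor, and none meets two vertices $u$ and $u\pm2$. The triple is therefore met by exactly five columns $e',e,f,h,h'$, whose clusters near $i$ are
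\[
\{i-2,i-1\},\quad\{i-1,i\},\quad\{i\},\quad\{i,i+1\},\quad\{i+1,i+2\}.
\]

The vector $v_{i-1}$ involves only $e$ and $e'$, and it is orthogonal to all distant vectors of the chain. So $e$ and $e'$ have the same second cluster. As they are good, this cluster is a single vertex $j$. Likewise, $h$ and $h'$ have a common second cluster $\{j'\}$.

The vector $v_i$ involves only $e,f,h$. By orthogonality, the second cluster of $f$ is the symmetric difference of $\{j\}$ and $\{j'\}$. Hence $j$ and $j'$ are distinct and adjacent. Finally, $v_i\cdot v_j=0$, and $a_j\ge3$ because $e',e,f$ all meet $j$. So $e,f$ is a switch. The pairs $\{j,j'\}$ are distinct because the columns $f$ are good.
\end{proof}

\section{The Number of Lens Spaces in $\LB$}
Deleting the two columns of a switch can turn a chain into a path and a cycle, so we work with slightly more general objects.

A \emph{system} is a finite family of vectors in $\Z^n$, with pairwise inner products $0$ or $\pm1$, whose graph is a disjoint union of paths and cycles. Here the edges record the nonzero products, and each vertex is weighted by the square of its vector. We count these weighted graphs up to isomorphism. The size is again $\sum(a_i-1)$, and the \emph{corank} is the codimension of the span. The \emph{nullity} of a component is the dimension of the space of relations among its vectors.

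A component is \emph{inert} if it has at most four vertices or is a cycle with all weights $2$. Otherwise it is \emph{live}. We need two facts about a live component.
\begin{enumerate}
\item[(L1)] Its weights are positive, and no two vertices of weight $1$ are adjacent. Indeed, two such vectors would agree up to sign, which would create a triangle.
\item[(L2)] Its nullity is at most its number of vertices of weight $1$. Indeed, a path with weights at least $2$ is positive definite, and so is a cycle with weights at least $2$ and not all equal to $2$.
\end{enumerate}

Say that a set of objects has \emph{order} $\rho\ge1$ if it has $O(c^{\rho-1}2^{c/2})$ members of size $c$. Say that it has order $0$ if it has $O(2^{\beta c})$ members of size $c$ for some $\beta<1/2$. Orders add when we form pairs and add sizes. Graphs consisting of boundedly many inert components have order $0$, because they are polynomial in number.

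Let $\mathcal S_0$ be the set of graphs of systems of corank $0$ that consist of one live component with weights at least $2$ and at most one inert component. Let $\mathcal S_1$ be the set of graphs of chains with corank at most $1$ and at least five vertices.

\begin{proposition}\label{prop:count}
The set $\mathcal S_0$ has order $1$, and $\mathcal S_1$ has order $3$.
\end{proposition}

\begin{proof}
Let $d\in\{0,1\}$, and fix a system realizing each graph of size $c$ in $\mathcal S_d$.

\textbf{Step 1: Finding switches.} We modify the system using $O(1)$ new coordinates. Open each cycle at an edge, raise every weight of a component with at most four vertices by $2$, and join the resulting paths end to end. After changing signs, we obtain a chain of size $c+O(1)$ and corank $O(1)$ in which only $O(1)$ vectors have been modified. Its word determines the original graph up to $c^{O(1)}$ choices.

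By Proposition \ref{prop:switch}, after discarding a set of graphs of order $0$, this chain has $c/1000-O(1)$ switches. Only $O(1)$ of them have $i$, $j$ or $j'$ within distance $10$ of a modified vector or an end. The others are switches of the original system. They lie in its live component, since $a_i,a_j\ge3$.

We also discard the graphs whose live component is a cycle with at least three rotational symmetries. There are at most $c^{O(1)}2^{c/3}$ of these. Now the live component has at most four automorphisms, so each remaining graph gives $\gg c$ nonisomorphic pairs (graph, vertex $i$ of a switch). It therefore suffices to show that these pairs have order $2$ when $d=0$, and order $4$ when $d=1$.

\textbf{Step 2: Cutting at a switch.} Delete the coordinates $e$ and $f$ of a switch. The edges $\{i-1,i\}$ and $\{j,j'\}$ are replaced by $\{i-1,j\}$ and $\{i,j'\}$, and no other edge changes. The weights of $i-1,i,j,j'$ drop by $1,2,2,1$. We obtain a system of size $c-6$, in which the live component has become one or two \emph{new} components. Each has at least five vertices and contains a new edge.

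The vertices $i-1$ and $i$ now have weight $1$. By (L1), they are the only such vertices in the new components. Hence the new graph determines the pair (graph, $i$) up to $O(1)$ choices.

Let $\nu$ be the total nullity of the new components. The old live component had nullity $0$, so the new system has corank at most $d-2+\nu$.

\textbf{Step 3: Blowing down.} A vertex of weight $1$ in a live component is a standard basis vector up to sign. To \emph{blow it down}, delete the vertex and that coordinate. Its neighbors lose $1$ from their weights and, if there are two, become adjacent. Corank and nullity are unchanged. The size drops by $2$, or by $1$ if the vertex was an end.

If the component is still live, then by (L1) at most one of the neighbors now has weight $1$. In that case blow it down, and continue until no new vertex of weight $1$ appears or the component becomes inert. Call this sequence of blow-downs a \emph{run}. A run is \emph{free} if the component is live at the end.

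To reverse a run, we choose an edge or an end at which to blow up first. At each later step we choose one of the two sides of the newest vertex. Blow-ups at an end can only form an initial segment of this sequence. So the number of sequences from a given starting place that add $t$ to the size is
\[
O\Bigl(\sum_{t'\le t}2^{(t-t')/2}\Bigr)=O(2^{t/2}).
\]
There are $O(c)$ starting places in a live component, and $O(1)$ up to isomorphism in an inert one. Reversing a free run thus raises the order by at most $2$. Reversing any other run raises it by at most $1$.

Perform runs until no live component has a vertex of weight $1$. There are at most two runs. Let $s$ of them be free. Each free run removes one vertex of weight $1$ and leaves its component live, so (L2) gives $\nu\le2-s$. The final system therefore satisfies
\[
0\le\text{corank}\le d-s .
\]

\textbf{Step 4: Counting.} If $s=0$, then every new component becomes inert. The final graphs have order $0$, so the pairs have order $2$. This is the only case when $d=0$, and it proves the assertion for $\mathcal S_0$.

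If $s=1$, then $d=1$ and the final system has corank $0$. The other run has made one component inert. So the final graph is a single inert component or belongs to $\mathcal S_0$. These graphs have order $1$, and the pairs have order $1+2+1=4$. This proves the assertion for $\mathcal S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:donaldson}, the weighted path of a lens space in $\LB$ either has at most four vertices or belongs to $\mathcal S_1$. The path determines the lens space. Summing the bound of Proposition \ref{prop:count} over all sizes less than $c$ gives $|\LB(c)|=O(c^22^{c/2})$. The remaining assertion follows from Theorem \ref{thm:lower}.
\end{proof}

\section{Discussion of Earlier Examples}
Substitution shows that Proposition \ref{prop:construction}, with $\sigma=-1$, contains both main families of \cite{JPP} as well as Ballinger's. When $r,s,k$ are pairwise coprime, suitable $a,b$ exist, and $q$ is determined by $s^2q\equiv-r^2\pmod p$.
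\begin{itemize}
\item The family of \cite{JPP} with $p/(p-q)=[2,2,2,n+2,m,[2]^m]$ and $m$ odd has
\[
(r,s,k)=(m,\,2,\,2mn+3m-2).
\]
\item Their family with $p/(p-q)=[m+2,[2]^{m+2},n+2,[2]^{m+2},m+2]$ has
\[
r=s=m+2,\qquad a=(m+2)n+1,\qquad b=-1.
\]
\item Ballinger's family, with $p/q=[n,5,[2]^{n-t-2},6,[2]^{t-2}]$ and $\gcd(2t-1,2n-1)=1$, has
\[
(r,s,k)=(2t-1,\,2n-1,\,4(n-t)).
\]
\item Tange's example $L(17,2)$ has $(r,s,k)=(3,2,5)$.
\end{itemize}

By Theorem \ref{thm:upper}, Proposition \ref{prop:construction} accounts for a positive proportion of $\LB$ when lens spaces are ordered by complexity. The proof of that theorem uses the bound $\sum a_i\le2c$ to find short columns, and there is no comparable bound in terms of $\log p$. This leaves the following.

\begin{question}
Is the number of lens spaces $L(p,q)\in\LB$ with $p\le N$ at most $N^{1+o(1)}$? Is it $O(N(\log N)^2)$?
\end{question}

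\end{document}
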